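\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QM}{\widetilde{M}}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Divisors, Tate curves, and integral quasi-modular forms]{MacMahon's sum-of-divisors functions, Tate curves, and integral quasi-modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Rose showed that MacMahon's functions $A_k$ are quasi-modular. We prove that, conversely, every quasi-modular form of level one with integer Fourier coefficients is an integer polynomial in the $A_k$, as conjectured by Bachmann and Yu. The functions $A_k$ and $C_k$ together do the same in level two. In every level $N$ we determine the ring generated by the analogous series, and we show that it is the full ring of integral quasi-modular forms on $\Gamma_1(N)$ for exactly twenty-four values of $N$.
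\end{abstract}

\maketitle

\section{Introduction}

The series $\sum_{n\ge1}\sigma_1(n)q^n$ is the first member of the first of two families studied by MacMahon \cite{MacMahon},
\[
A_k(q)=\sum_{0<m_1<\dots<m_k}\ \prod_{i=1}^k\frac{q^{m_i}}{(1-q^{m_i})^2},\qquad
C_k(q)=\sum_{\substack{0<m_1<\dots<m_k\\ m_i\text{ odd}}}\ \prod_{i=1}^k\frac{q^{m_i}}{(1-q^{m_i})^2}.
\]
Put $A_0=C_0=1$ and $(a;q)_\infty=\prod_{m\ge0}(1-aq^m)$. With $T_n$ the Chebyshev polynomials, Andrews and Rose \cite{AR} proved that
\begin{gather*}
2\sum_{n\ge0}T_{2n+1}(\tfrac12x)q^{n^2+n}=(q^2;q^2)_\infty^3\sum_{k\ge0}A_k(q^2)x^{2k+1},\\
1+2\sum_{n\ge1}T_{2n}(\tfrac12x)q^{n^2}=\frac{(q;q)_\infty}{(-q;q)_\infty}\sum_{k\ge0}C_k(q)x^{2k},
\end{gather*}
and deduced that each $A_k$ is a sum of quasi-modular forms. Rose \cite{Rose} and Larson \cite{Larson} extended this to sums in which the $m_i$ lie in a symmetric set of residues modulo $N$, where the group is $\Gamma_1(N)$. Explicit expressions for the $A_k$ in Eisenstein series are given in \cite{AOS,Bachmann}.

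We ask which forms these series produce over the integers. Let $M_N$ be the graded ring of modular forms on $\Gamma_1(N)$ with rational Fourier coefficients, and let $E_2=1-24A_1$. The ring of quasi-modular forms is the polynomial ring $\QM_N=M_N[E_2]$ (see \cite{KZ}). We regard it as a subring of $\Q[[q]]$, so that mixed weights are allowed, and we set
\[
\QM_N(\Z)=\QM_N\cap\Z[[q]].
\]
The homogeneous components of an element of $\QM_N(\Z)$ need not be integral. Thus this ring records all congruences between forms of different weights. Bachmann and Yu \cite{BY} showed that $\Z[A_1,A_2,\dots]$ contains $E_2,E_4,E_6$, and conjectured that it equals $\QM_1(\Z)$. Our first result proves this, along with its counterpart for the second identity above.

\begin{theorem}\label{thm_AC}
We have
\[
\QM_1(\Z)=\Z[A_1,A_2,\dots],\qquad \QM_2(\Z)=\Z[A_1,C_1,A_2,C_2,\dots].
\]
\end{theorem}

To treat every level, fix $N$ and define $B_{a,k}\in\Z[[q]]$ for $0<a<N$ by
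\[
\sum_{k\ge0}B_{a,k}(q)t^k=\prod_{\substack{m>0\\ m\equiv a\,(N)}}\frac{1-uq^m}{1-q^m}\prod_{\substack{m>0\\ m\equiv -a\,(N)}}\frac{1-u^{-1}q^m}{1-q^m},\qquad u=1+t.
\]
By Jacobi's triple product,
\[
B_{a,k}(q)=\frac{\sum_{n\in\Z}(-1)^n\binom nk q^{an+Nn(n-1)/2}}{(q^a;q^N)_\infty(q^{N-a};q^N)_\infty(q^N;q^N)_\infty}.
\]
We put
\[
R_N=\Z\big[A_k(q^N),\,B_{a,k}(q)\ :\ k\ge1,\ 0<a<N\big].
\]
This ring contains Rose's series of modulus $N$, as one sees by multiplying the generating functions for $a$ and $N-a$ and taking $x^2=2-u-u^{-1}$.

\begin{theorem}\label{thm_main}
For every $N\ge1$ we have $R_N\subset\QM_N(\Z)$, and the following hold.
\begin{enumerate}
\item[(a)] $R_N=\Q R_N\cap\Z[[q]]$. Explicitly, $R_N=\QM_N(\Z)$ for $N\le4$, and
\[
R_N=\Q[E_2,B_{1,1},\dots,B_{N-1,1}]\cap\Z[[q]]\qquad\text{for }N\ge5.
\]
\item[(b)] The map $R_N/nR_N\to\QM_N(\Z)/n\QM_N(\Z)$ is an isomorphism for every $n\ge1$.
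\item[(c)] $\QM_N(\Z)$ is generated as an $R_N$-module by finitely many modular forms.
\end{enumerate}
\end{theorem}

No prime is excluded here, neither $2$ and $3$ nor the divisors of $N$. We can also say exactly when Theorem \ref{thm_AC} persists.

\begin{theorem}\label{thm_list}
The equality $R_N=\QM_N(\Z)$ holds if and only if
\[
N\le14\qquad\text{or}\qquad N\in\{16,17,18,19,22,26,29,34,38,41\}.
\]
\end{theorem}

\begin{corollary}\label{cor_lift}
Let $\Phi$ be an integer polynomial in the generators of $R_N$, for instance in the $A_k$, or in the $A_k$ and $C_k$. If all Fourier coefficients of $\Phi$ are divisible by $n$, then there is an identity of $q$-series $\Phi=n\Psi$ with $\Psi$ an integer polynomial in the same generators.
\end{corollary}

Our method comes from Katz's theory of divided congruences \cite{Katz}, in which an integral sum of modular forms is evaluated on elliptic curves with trivialized formal group; see also \cite{Laures}. The point is that the Tate curve, its point of order $N$ and such a trivialization are all defined over $R_N$. The treatment of $E_2$ is suggested by Serre's theorem that $E_2$ is a $p$-adic modular form \cite{Serre} and by the sigma function of Mazur and Tate \cite{MT}. Parts (b) and (c) of Theorem \ref{thm_main}, and Theorem \ref{thm_list}, also use the work of Borisov and Gunnells \cite{BG1,BG2}. For the six levels $29,34,38,41,58,82$, Theorem \ref{thm_list} relies on published tables. Section \ref{section_applications} contains some consequences and examples.

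\section{Proofs}

Fix $N$, and write $R=R_N$, $Q=q^N$, $u=1+t$ and $S_k=\sum_{n\ge1}\sigma_k(n)Q^n$. The function $\theta(u)=(u;Q)_\infty(Q/u;Q)_\infty$ satisfies
\begin{equation}\label{eq_theta}
\begin{gathered}
\theta(u)=(1-u)(Q;Q)_\infty^2\sum_{k\ge0}A_k(Q)(2-u-u^{-1})^k,\\
\theta(q^au)=\theta(q^a)\sum_{k\ge0}B_{a,k}t^k\qquad(0<a<N).
\end{gathered}
\end{equation}
The first line is the product expansion underlying the theorem of Andrews and Rose. Since the $A_k(Q)$ are elementary symmetric functions, $R$ contains the power sums
\begin{equation}\label{eq_pi}
\pi_j=\sum_{m\ge1}\frac{Q^{mj}}{(1-Q^m)^{2j}}=\sum_{m,d\ge1}\binom{d+j-1}{2j-1}Q^{md}.
\end{equation}

We use the standard theory of the Tate curve \cite[Ch.~V]{Silverman},
\[
\Tate(Q):\quad Y^2+XY=X^3-5S_3X-\tfrac1{12}(5S_3+7S_5).
\]
With $Z(u)=u\theta'(u)/\theta(u)$, it is parametrized by
\begin{equation}\label{eq_XY}
X(u)=-uZ'(u)-2S_1,\qquad Y(u)=-\tfrac12u^2Z''(u)+S_1,
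\end{equation}
and $dX/(2Y+X)=du/u$. We have $Z(Qu)=Z(u)-1$ and $Z(Q/u)=-Z(u)$. By the addition formula for the Weierstrass zeta function, the chord or tangent through the points $u_1,u_2$ has slope
\begin{equation}\label{eq_slope}
Z(u_1u_2)-Z(u_1)-Z(u_2).
\end{equation}

\begin{lemma}\label{lem_tate}
The cubic $\Tate(Q)$ is defined over $R$, and $Z(q^a),X(q^a),Y(q^a)$ lie in $R$ for $0<a<N$. Over $R$ there is an isomorphism from $\widehat{\mathbb G}_m$ to the formal group of $\Tate(Q)$ which pulls $dX/(2Y+X)$ back to $du/u$.
\end{lemma}

\begin{proof}
From \eqref{eq_pi} we get $S_1=\pi_1$, $S_3=\pi_1+6\pi_2$ and $\frac1{12}(5S_3+7S_5)=\pi_1+20\pi_2+70\pi_3$. By \eqref{eq_theta}, $Z(q^au)\in R[[t]]$ and $Z(u)\in t^{-1}+R[[t]]$. The operator $\frac12d^2/dt^2$ preserves $R((t))$. Hence \eqref{eq_XY} gives $X(q^a),Y(q^a)\in R$, and also $-X(u)/Y(u)\in t+t^2R[[t]]$. This last series is an isomorphism of the required kind over $\Z[[q]]$, and therefore over the subring $R$.
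\end{proof}

By a \emph{triple} $(E,\omega,P)$ over a ring we mean an elliptic curve, a nowhere vanishing invariant differential, and a section with $NP=O$ which has exact order $N$ in every geometric fibre. The \emph{Tate triple} is $(\Tate(Q),du/u,q)$ over $\Z((q))$. We attach \emph{basic forms} to a triple as follows, always using Weierstrass equations with $\omega=dx/(2y+a_1x+a_3)$.

For $N=1$ the basic forms are the invariants $c_4,c_6$. For $N=2$ choose an equation $y^2+a_1xy=x^3+a_2x^2+a_4x$ with $P=(0,0)$. The basic forms are $b_2=a_1^2+4a_2$ and $a_4$, which do not depend on the choice. For $N\ge3$ there is a unique equation
\begin{equation}\label{eq_normal}
y^2+a_1xy+a_3y=x^3+a_2x^2,\qquad P=(0,0).
\end{equation}
For $1\le a\le N-2$ the line through $P$ and $aP$ is not vertical in any fibre. Let $\lambda_a$ be its slope, so that $\lambda_1=0$. The basic forms are $a_1,a_2,a_3$ and the $\lambda_a$. Writing $aP=(x_a,y_a)$, the group law gives
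\begin{equation}\label{eq_law}
\begin{gathered}
x_a+x_{a+1}=\lambda_a^2+a_1\lambda_a-a_2,\\
y_a=\lambda_ax_a,\qquad y_{a+1}=-(a_1+\lambda_a)x_{a+1}-a_3.
\end{gathered}
\end{equation}
So all $x_a,y_a$ are integer polynomials in the basic forms. Give $a_i,b_i,c_i$ weight $i$ and $\lambda_a$ weight $1$. Replacing $\omega$ by $w^{-1}\omega$ multiplies a form of weight $k$ by $w^k$.

For $N\ge3$ the Tate triple is brought to the form \eqref{eq_normal} by $X=x+X(q)$, $Y=y+\ell_1x+Y(q)$, where $\ell_a=Z(q^{a+1})-Z(q^a)-Z(q)$ is the slope \eqref{eq_slope}. Put
\[
\zeta_a=Z(q^a)+\frac aN-\frac12=B_{a,1}+\frac aN-\frac12,
\]
so that $\zeta_{N-a}=-\zeta_a$. On the Tate triple we then have
\begin{equation}\label{eq_wt1}
a_1=1+2\ell_1=2\zeta_2-4\zeta_1,\qquad \lambda_a=\ell_a-\ell_1=\zeta_{a+1}-\zeta_a-\zeta_2+\zeta_1.
\end{equation}
Summing over $a$, we obtain a form of weight one,
\begin{equation}\label{eq_kappa}
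\kappa:=a_1-\sum_{a=1}^{N-2}\lambda_a=N(\zeta_2-\zeta_1)=1+N\big(Z(q^2)-Z(q)\big)\in1+NR.
\end{equation}

For every $N$, let $\cT$ be the ring generated by the values of the basic forms on the Tate triple. Lemma \ref{lem_tate} shows that $\cT\subset R$. These values are modular forms on $\Gamma_1(N)$ of the stated weights. Indeed, they are weighted homogeneous polynomials in $c_4,c_6$ and the classical Eisenstein series $\zeta_a$, $\wp(P)=X(q)+\frac1{12}$ and $\wp'(P)=2Y(q)+X(q)$. So $\cT$ is a graded subring of $M_N$. Up to scaling $\omega$, every complex triple is a specialization of the Tate triple. Hence the relations among the generators of $\cT$ hold for all triples over fields of characteristic zero.

\begin{lemma}\label{lem_rational}
We have $\Q R=\Q\cT[S_1]=\Q\cT[E_2]$. Moreover $\Q\cT=M_N$ for $N\le4$, and $\Q\cT=\Q[\zeta_1,\dots,\zeta_{N-1}]$ for $N\ge5$.
\end{lemma}

\begin{proof}
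Put $u=e^z$ and take logarithms of the two sums in \eqref{eq_theta}. The Taylor coefficients in $z$ of these logarithms generate $\Q R$. The first sum gives $S_1$ and $S_3,S_5,\ldots\in\Q[c_4,c_6]$. The second gives $Z(q^a)$, $X(q^a)+2S_1$ and the derivatives $\wp^{(j)}(aP)$ for $j\ge1$.

Now $Z(q^a)\in\Q\cT$ by \eqref{eq_wt1} and \eqref{eq_kappa} if $N\ge3$, and $Z(q)=0$ if $N=2$. Also $\wp(aP)=x_a+b_2/12$ and $\wp'(aP)=2y_a+a_1x_a+a_3$ lie in $\Q\cT$, and the higher derivatives are polynomials in these and $c_4$. This proves the first equality. The second follows from $\sum_{0<a<N}X(q^a)=2A_1(q)-2NS_1$.

For $N=1,2,3,4$ it is classical that $M_N$ is the polynomial ring on $(c_4,c_6)$, $(b_2,a_4)$, $(a_1,a_3)$, $(a_1,a_2)$ respectively. For $N\ge5$, the relations \eqref{eq_law} give $x_2=-a_2$, $x_3=\lambda_2(a_1+\lambda_2)$ and $a_3=-(a_1+\lambda_a+\lambda_{a+1})x_{a+1}$ for $a=1,2$. As $a_3\neq0$, it follows that
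\[
a_2=-\lambda_2(a_1+\lambda_2+\lambda_3),\qquad a_3=a_2(a_1+\lambda_2).
\]
Thus $\cT$ is generated in weight one, and \eqref{eq_wt1} and \eqref{eq_kappa} finish the proof.
\end{proof}

We next introduce a Noetherian ring $U\supset\cT$ carrying a Weierstrass cubic $\cE$. For $N=1$ and $N=2$, let $U$ be the polynomial ring $\Z[a_1,a_2,a_3,a_4,a_6]$ or $\Z[a_1,a_2,a_4]$, with the generic equation of the shape used above. For $N\ge3$, let $U=\cT$ with the equation \eqref{eq_normal}. Let $\Delta\in U$ be the discriminant.

In each case $\cE$ defines a triple over $U[1/\Delta]$ whose basic forms are the generators of $\cT$. For $N\ge3$ this is because the identities $aP=(x_a,y_a)$ and $NP=O$ can be checked in the fraction field. By Lemma \ref{lem_tate} there is a homomorphism $U\to R$, extending $\cT\subset R$, under which $\cE$ becomes $\Tate(Q)$ after a change of variables preserving $\omega$.

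Fix a prime $p$. Let $H\in U$ be the coefficient of $z^p$ in the $p$-series of the formal group of $\cE$. It has weight $p-1$ and reduces to the Hasse invariant. Lemma \ref{lem_tate} shows that $H\equiv1\pmod{pR}$. The following lemma will let us avoid inverting $\Delta$.

\begin{lemma}\label{lem_cusp}
Let $\mathfrak p$ be a prime of $U$ which contains $p$ and $\Delta$ but not $H$. Then $U_{\mathfrak p}/pU_{\mathfrak p}$ is regular, and $\Delta$ is nonzero in it.
\end{lemma}

\begin{proof}
This is clear for $N\le2$, so let $N\ge3$. Let $W$ be the ring of Witt vectors of $\overline{\F}_p$. Choose a homomorphism $\cT\to\overline{\F}_p$ which kills $\mathfrak p$ but not $H$, and let $\cO$ be the completion of $\cT\otimes W$ at the corresponding maximal ideal. We show that $\cO$ is a power series ring in two variables over $W$, and that $\Delta$ is a unit times a power of one variable. The lemma then follows by faithfully flat descent and localization.

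The ring $\cO$ is reduced, because $\cT\otimes W$ is reduced and excellent. Also $p\Delta$ is not a zero divisor in $\cO$. The ring $\cO[1/p\Delta]$ is Jacobson, and its residue fields at closed points are finite extensions $K$ of $W[1/p]$. So an element of $\cO$ is zero if it is killed by every local $W$-homomorphism $\phi:\cO\to\cO_K$ with $\phi(\Delta)\ne0$.

\emph{Step 1: description of $\phi$.} The closed fibre of $\cE$ over $\cO$ is singular with $H\neq0$, so it is nodal. By Tate's theorem the triple defined by $\phi$ is isomorphic to $(\Tate(Q),w^{-1}du/u,v)$. Here $Q$ now denotes a nonzero element of the maximal ideal of $\cO_K$, $w$ is a unit, and $v\in K^\times$ has order $N$ modulo $Q^\Z$. Normalize $v$ so that $\ord v/\ord Q=c/d\in[0,1)$, in lowest terms. Then $d\mid N$, and $\xi=v^dQ^{-c}$ is a root of unity of order $N/d$.

The nonzero multiples of $P$ have integral coordinates $\phi(x_a),\phi(y_a)$, so none of them lies in the formal group. Hence $\xi$ has order prime to $p$, and $\xi\in W$. Choose integers $\alpha,\beta$, depending only on $c/d$, with $\alpha c+\beta d=1$, and put $s=v^\alpha Q^\beta$. Then $\ord s>0$ and
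\begin{equation}\label{eq_param}
Q=\xi^{-\alpha}s^d,\qquad v=\xi^\beta s^c.
\end{equation}

\emph{Step 2: the discrete data do not depend on $\phi$.} The isomorphism of Step 1 is an integral change of variables. It reduces to an isomorphism of the closed fibre with $Y^2+XY=X^3$. The only automorphisms of this nodal cubic fixing $O$ are $\pm1$. After composing with $-1$ where necessary, we may assume that the reduced isomorphism is the same for all $\phi$. Then the residue $\bar w$ is independent of $\phi$. So are the reductions, in the coordinates $X,Y$, of the points $aP$ and of the slopes $Z(v^{a+1})-Z(v^a)-Z(v)$.

The point $aP$ reduces to the node exactly when $d\nmid a$, which determines $d$. If $d<N$, the reduction of $dP$ determines the residue of $\xi$, and hence $\xi$. If $d=N$ then $\xi=1$. Finally $Z(v^a)\equiv-\lfloor ac/d\rfloor$ for $0<a<d$. So for $d\ge2$ the slopes with $1\le a\le d-2$ reduce to $0$ or $-1$, and exactly $c-1$ of them reduce to $-1$. This determines $c$.

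\emph{Step 3: the structure of $\cO$.} Let $w_0\in W$ lift $\bar w$, and now regard $s$ and $w-w_0$ as indeterminates. Evaluate the basic forms on $(\Tate(Q),w^{-1}du/u,v)$, with $Q$ and $v$ given by \eqref{eq_param}. For $0<a<N$ the series $Z(v^a),X(v^a),Y(v^a)$ lie in $W[[s]]$, since $1-\xi^i$ is a unit when $\xi^i\neq1$. We thus obtain a homomorphism
\[
\rho:\cT\otimes W\longrightarrow W[[w-w_0,s]].
\]
Every $\phi$ is $\rho$ followed by a local substitution. So $\rho$ extends to a local homomorphism on $\cO$, and this extension is injective.

For surjectivity it suffices to find two elements of the image which generate the ideal $(w-w_0,s)$ modulo $p$. We have $\rho(H)\equiv w^{p-1}\pmod p$, so $\rho(H)-w_0^{p-1}$ is a unit times $w-w_0$ modulo $p$. Also $\rho(\Delta)$ is a unit times $s^d$, which settles the case $d=1$.

If $d\ge2$, choose $0<a<d$ with $ac\equiv1\pmod d$. Modulo $Q^\Z$, the element $v^a$ equals some $v_1$ which is a root of unity times $s$. Then
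\[
\rho(2y_a+a_1x_a+a_3)=w^3v_1X'(v_1)=w^3\big(v_1-Q/v_1+O(s^2)\big).
\]
For $d\ge3$ this is a unit times $s$. For $d=2$ we have $v_1=v$ and $v-Q/v=(1-\xi^{-1})v$. Here $\xi$ has order $N/2>1$ prime to $p$, so the same conclusion holds. Hence $\rho$ is an isomorphism.
\end{proof}

We also need a form of the $q$-expansion principle. Let $p^r$ be the exact power of $p$ dividing $N$, and let $m\ge\max(r,3)$. Consider a triple over a $\Z/p^m$-algebra, together with an embedding $\iota:\mu_{p^m}\hookrightarrow E$. Then $\iota^*\omega=w\,du/u$ for a unique unit $w$.

The isogeny $\varphi:E\to E'=E/\langle P\rangle$ is \'etale. Cartier duality identifies the kernel of its dual with $\mu_N$, which gives an embedding $i_P:\mu_N\hookrightarrow E'$. We fix the sign so that for the Tate triple this is the standard embedding in $\Tate(q)$. Call $\iota$ \emph{compatible} if $\varphi\iota$ and $i_P$ agree on $\mu_{p^r}$. Both maps identify $\mu_{p^r}$ with the $p^r$-torsion of the formal group of $E'$. So over a connected base $\iota\circ[e]$ is compatible for some integer $e$ prime to $p$, and only the class of $e$ modulo $p^r$ matters.

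\begin{lemma}\label{lem_qexp}
Let $F=\sum_kF_k\in\cT$, where $F_k$ is written as an integer polynomial of weight $k$ in the basic forms. Suppose that all Fourier coefficients of $F$ are divisible by $p^m$. If $\iota$ is compatible, then $\sum_kw^kF_k(E,\omega,P)=0$.
\end{lemma}

\begin{proof}
Put $N'=Np^{m-r}$. For compatible $\iota$, the maps $\varphi\iota$ and $i_P$ glue to an embedding $\mu_{N'}\hookrightarrow E'$. Conversely, such an embedding recovers $E=E'/\mu_N$, the point $P$, and $\iota$.

Elliptic curves with an embedding of $\mu_{N'}$ are classified by a curve $Y_\mu(N')$ which is smooth over $\Z$ with geometrically irreducible fibres \cite[\S8.2]{DI}. In characteristic $p$ this is Igusa's irreducibility theorem \cite[Ch.~12]{KM}. The sum in the lemma equals $F(E,w^{-1}\omega,P)$, which depends only on $(E,P,\iota)$. It is therefore a regular function on $Y_\mu(N')\otimes\Z/p^m$.

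The value of this function on the Tate triple, with the standard $\iota$, is $F(q)=0$. The special fibre is integral, and the Tate curve over $\F_p((q))$ maps to its generic point. So the function is divisible by $p$. By flatness the argument can be repeated $m$ times, and the function is zero.
\end{proof}

\begin{proposition}\label{prop_modular}
We have $\Q\cT\cap\Z[[q]]\subset R$.
\end{proposition}

\begin{proof}
Let $F=\sum F_k\in\cT$ have all its Fourier coefficients divisible by $p^m$. Since $R$ is torsion free, it suffices to prove that $F\in p^mR$, and we may multiply $F$ by a power of $p$ so that $m\ge\max(r,3)$. We show that $F$ vanishes in $R_{\mathfrak n}/p^m$ for every prime $\mathfrak n$ of $R$ containing $p$.

As $H\equiv1\pmod{pR}$, the map $U\to R/p^m$ factors through $U'=U[1/H]/p^m$. Over $U'$ the formal group $\widehat\cE$ has height one. Its $p^m$-torsion therefore has \'etale Cartier dual, and the isomorphisms $\mu_{p^m}\to\widehat\cE[p^m]$ are represented by a finite \'etale $U'$-algebra $I$. Let $\iota$ be the universal isomorphism, and write $\iota^*\omega=w\,du/u$ with $w\in I^\times$. Lemma \ref{lem_tate} supplies a $U'$-homomorphism $I\to R/p^m$ with $w\mapsto1$. Let $I_0$ be the localization of $I$ at the inverse image of $\mathfrak n$.

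We claim that $I_0\to I_0[1/\Delta]$ is injective and that $\Spec I_0[1/\Delta]$ is connected. This is clear if $\Delta$ is a unit in $I_0$. Otherwise, Lemma \ref{lem_cusp} and \'etaleness show that $I_0/p$ is a regular local ring, hence a domain, in which $\Delta\ne0$. Since $I_0$ is flat over $\Z/p^m$, both assertions follow.

Choose $e$ so that $\iota\circ[e]$ is compatible over $I_0[1/\Delta]$. Let $G=\sum G_k\in\cT$ be any element whose Fourier coefficients are divisible by $p^m$. Lemma \ref{lem_qexp} gives $\sum(ew)^kG_k=0$ in $I_0[1/\Delta]$, and hence in $I_0$. Therefore
\begin{equation}\label{eq_twist}
\sum_ke^kG_k=0\quad\text{in }R_{\mathfrak n}/p^m.
\end{equation}

If $N\le2$, then $e\equiv1\pmod{p^r}$ automatically. If $N\ge3$, apply \eqref{eq_twist} to $G=p^{m-r}(\kappa-1)$. By \eqref{eq_kappa} this is allowed, and it gives $p^{m-r}(e-1)\in p^mR_{\mathfrak n}$. Since $R_{\mathfrak n}$ is torsion free and $p\in\mathfrak n$, we again get $e\equiv1\pmod{p^r}$. So in all cases we may take $e=1$, and \eqref{eq_twist} with $G=F$ completes the proof.
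\end{proof}

For $N\ge5$, Lemma \ref{lem_rational} identifies $\C\cT$ with the ring of \emph{toric modular forms} of Borisov and Gunnells, whose generators $\tilde s_{a/N}$ in \cite{BG2} are our $-\zeta_a$. They prove the following.
\begin{enumerate}
\item[(T1)] In weight two and modulo Eisenstein series, $\C\cT$ is spanned by the lifts to level $N$ of the newforms $f$ of level dividing $N$ with $L(f,1)\ne0$ \cite[Thm.~4.11]{BG1}.
\item[(T2)] $\C\cT$ contains all cusp forms of weight at least three, and all modular forms of sufficiently large weight \cite[\S5]{BG2}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemma \ref{lem_rational} gives $R\subset\QM_N(\Z)$. Let $f\in\Q R\cap\Z[[q]]$, and write $f=\Phi(S_1)/n$, where $\Phi$ is a polynomial over $\cT$ and $n\ge1$. The polynomial $\binom{d+n-1}{2n-1}$ is odd in $d$, and its linear coefficient is $1/\gamma$, where
\[
\gamma=(-1)^{n-1}\frac{(2n-1)!}{(n-1)!^2}=(-1)^{n-1}n\binom{2n-1}{n}.
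\]
By \eqref{eq_pi}, the series $h=S_1-\gamma\pi_n$ is a rational combination of $S_3,S_5,\dots$, so it lies in $\Q\cT$. Also $h\equiv S_1\pmod{nR}$, and hence $f-\Phi(h)/n\in R$. It follows that $\Phi(h)/n$ lies in $\Q\cT\cap\Z[[q]]$, and so in $R$ by Proposition \ref{prop_modular}. Thus $f\in R$. Together with Lemma \ref{lem_rational}, this proves (a).

By (T2) and Lemma \ref{lem_rational}, there is a $k_0$ such that $\Q\cT$ contains all elements of $M_N$ of weight at least $k_0$. Given $n$, choose a modular form $G$ of weight at least $k_0$ with $G\in1+n\Z[[q]]$. By the von Staudt--Clausen theorem, a suitable integer multiple of an Eisenstein series $E_k$ with $k$ sufficiently divisible will do. By (a), $G'=(G-1)/n$ lies in $R$, and $Gf\in R$ for every $f\in\QM_N(\Z)$. The identity
\begin{equation}\label{eq_G}
f=Gf-G'\cdot nf
\end{equation}
shows that the map in (b) is surjective. It is injective by (a).

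For (c), choose modular forms $g_1,\dots,g_j$ with integer coefficients which span the finite-dimensional space $M_N/\Q\cT$, and put $J=R+\sum Rg_i$. Then $\Q J=\QM_N$. So for each $f\in\QM_N(\Z)$ there is an $n$ with $nf\in J$, and \eqref{eq_G} gives $f\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_AC}]
By Theorem \ref{thm_main}(a) it suffices to identify $R_1$ and $R_2$. The first is $\Z[A_1,A_2,\dots]$ by definition. For $N=2$ we have
\[
\sum_kB_{1,k}t^k=\sum_kC_k\cdot\Big(\frac{-t^2}{1+t}\Big)^k,
\]
so the $B_{1,k}$ and the $C_k$ generate the same ring. Separating even and odd parts gives
\[
\sum_kA_k(q)x^{2k}=\Big(\sum_kA_k(q^2)x^{2k}\Big)\Big(\sum_kC_k(q)x^{2k}\Big).
\]
Hence $R_2=\Z[A_1,C_1,A_2,C_2,\dots]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_list}]
Modular forms have bounded denominators, and $E_2$ is transcendental over $M_N$. So by Theorem \ref{thm_main}(a) and Lemma \ref{lem_rational}, $R_N=\QM_N(\Z)$ if and only if $\Q\cT=M_N$. We may assume that $N\ge5$.

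Suppose first that $\Q\cT=M_N$. Recall the standard basis of Eisenstein series, indexed by pairs of primitive characters and a dilation \cite[Ch.~4]{DS}. In weight one, the $\zeta_a$ span exactly the part in which one of the two characters is trivial. Hence there is no cusp form of weight one on $\Gamma_1(N)$. Moreover there is no pair of nontrivial primitive characters of opposite parity whose conductors have product dividing $N$.

Odd primitive characters exist modulo $4$ and modulo each odd prime. Even ones exist modulo $8$, $9$ and each prime $p\ge5$. It follows that $N\in\{6,8,9,12,16,18\}$, or that $N=p$ or $2p$ with $p\ge5$ prime.

In the latter case, (T1) rules out a weight two newform of level $p$ with odd functional equation. So $X_0(p)/w_p$ has genus zero, which by \cite{Ogg} means that $p\le31$ or $p\in\{41,47,59,71\}$. For $p=23,31,47,59,71$ the field $\Q(\sqrt{-p})$ has class number greater than one, and Hecke's theta series give a cusp form of weight one and level $p$. This leaves $p\in\{5,7,11,13,17,19,29,41\}$. Finally (T1) excludes $N=58$ and $N=82$, which are conductors of elliptic curves of analytic rank one \cite{Cremona}. Thus $N$ is in the stated list.

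Conversely, let $g$ be the genus of $X_1(N)$, and let $\delta=\frac{N^2}{24}\prod_{p\mid N}(1-p^{-2})$ be the degree of the line bundle of weight one forms. We have the following values.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccccccc}
N&5&6&7&8&9&10&11&12&13&14&16&17&18&19&22&26\\ \hline
\delta&1&1&2&2&3&3&5&4&7&6&8&12&9&15&15&21\\
g&0&0&0&0&0&0&1&0&2&1&2&5&2&7&6&10
\end{array}
\]
In each column $\delta\ge2g+1$, so $M_N$ is generated in weight one \cite{Mumford}. The space of weight one forms has dimension $\delta+1-g=\lfloor(N-1)/2\rfloor$. It is therefore spanned by the $\zeta_a$ with $0<a<N/2$, which are independent because $B_{a,1}=-q^a+\cdots$. Hence $\Q\cT=M_N$.

There remain $N=29,34,38,41$. At these levels there are no cusp forms of weight one \cite{BL}. Also $L(f,1)\neq0$ for every weight two newform of level dividing $N$; this is the computation by which $J_1(N)(\Q)$ is shown to be finite in \cite[Thm.~3.1 and Rem.~3.2]{DEHMZ}. By (T1) and (T2), it is enough to show that $\C\cT$ contains all Eisenstein series.

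Since $N$ is $p$ or $2p$, one of the two characters of a basic Eisenstein series is trivial. In particular $\C\cT$ is generated by the full space of weight one forms, so it is stable under the Fricke involution. For $k\ge2$, the Taylor coefficients in the proof of Lemma \ref{lem_rational} show that $\C\cT[E_2]$ contains $\sum_{m,d\ge1}\psi(m)d^{k-1}q^{md}$ for every function $\psi$ on $\Z/N$ of parity $(-1)^k$. A modular element of $\C\cT[E_2]$ lies in $\C\cT$. So $\C\cT$ contains the Eisenstein series attached to all pairs $(\chi,1)$, and the Fricke involution gives those attached to the pairs $(1,\chi)$.
\end{proof}

\section{Applications}\label{section_applications}

Corollary \ref{cor_lift} is a restatement of the first assertion of Theorem \ref{thm_main}(a). As an example, the congruence $A_1^3\equiv A_2\pmod3$ is explained by the identity
\begin{equation}\label{eq_example}
\frac{A_1^3-A_2}{3}=3A_1A_2-7A_3-A_1^4+4A_1^2A_2+10A_2^2-28A_1A_3+28A_4.
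\end{equation}
To verify it, take $N=1$, write $E_8=E_4^2$ as $\pi_2+14\pi_3+42\pi_4=(\pi_1+6\pi_2)^2$, and apply Newton's formulas.

This example also shows that Theorem \ref{thm_AC} cannot be made to respect weights. The left side of \eqref{eq_example} has weight at most $6$. But $A_1,A_2,A_3$ are algebraically independent, so it is not an integer combination of products $A_{k_1}\cdots A_{k_j}$ with $k_1+\dots+k_j\le3$. Our proof gives no bound for the indices that are needed in general. No finite set of the $A_k$ suffices, since the coefficient of $E_2^k$ in $A_k$ is $(-24)^{-k}/k!$, and these denominators involve every prime.

Bachmann and Yu state their conjecture in terms of the \emph{Schur MacMahon series}, which are the Schur functions evaluated at the quantities $q^m/(1-q^m)^2$. The Schur functions are a $\Z$-basis of the ring generated by the elementary symmetric functions. So Theorem \ref{thm_AC} says exactly that these series span $\QM_1(\Z)$ over $\Z$.

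Finally, at a level outside the list of Theorem \ref{thm_list}, no congruence can distinguish $R_N$ from $\QM_N(\Z)$. For instance, the weight one cusp form $q(q;q)_\infty(q^{23};q^{23})_\infty$ does not lie in $R_{23}$, and by (T1) the newform of the rank one elliptic curve of conductor $37$ does not lie in $R_{37}$. By Theorem \ref{thm_main}(b), each of them is nevertheless congruent, modulo any given integer, to an integer polynomial in the series $A_k(q^N)$ and $B_{a,k}(q)$ of its level.

\begin{thebibliography}{99}

\bibitem{AOS} T. Amdeberhan, K. Ono and A. Singh, \emph{MacMahon's sums-of-divisors and allied $q$-series}, Adv. Math. \textbf{452} (2024), 109820.

\bibitem{AR} G. E. Andrews and S. C. F. Rose, \emph{MacMahon's sum-of-divisors functions, Chebyshev polynomials, and quasi-modular forms}, J. Reine Angew. Math. \textbf{676} (2013), 97--103.

\bibitem{Bachmann} H. Bachmann, \emph{MacMahon's sums-of-divisors and their connection to multiple Eisenstein series}, Res. Number Theory \textbf{10} (2024).

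\bibitem{BY} H. Bachmann and J. Yu, \emph{Schur Eisenstein series and Schur MacMahon series}, arXiv:2607.27702.

\bibitem{BG1} L. A. Borisov and P. E. Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. \textbf{539} (2001), 149--165.

\bibitem{BG2} L. A. Borisov and P. E. Gunnells, \emph{Toric modular forms of higher weight}, J. Reine Angew. Math. \textbf{560} (2003), 43--64.

\bibitem{BL} K. Buzzard and A. Lauder, \emph{A computation of modular forms of weight one and small level}, Ann. Math. Qu\'e. \textbf{41} (2017), 213--219, and the accompanying tables.

\bibitem{Cremona} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DEHMZ} M. Derickx, A. Etropolski, M. van Hoeij, J. S. Morrow and D. Zureick-Brown, \emph{Sporadic cubic torsion}, Algebra Number Theory \textbf{15} (2021), 1837--1864.

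\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17} (1995), 39--133.

\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem{KZ} M. Kaneko and D. Zagier, \emph{A generalized Jacobi theta function and quasimodular forms}, The moduli space of curves, Progr. Math. \textbf{129} (1995), 165--172.

\bibitem{Katz} N. M. Katz, \emph{Higher congruences between modular forms}, Ann. of Math. \textbf{101} (1975), 332--367.

\bibitem{KM} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.

\bibitem{Larson} H. Larson, \emph{Proof of conjecture regarding the level of Rose's generalized sum-of-divisor functions}, Res. Number Theory \textbf{1} (2015), no.~16.

\bibitem{Laures} G. Laures, \emph{The topological $q$-expansion principle}, Topology \textbf{38} (1999), 387--425.

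\bibitem{MacMahon} P. A. MacMahon, \emph{Divisors of numbers and their continuations in the theory of partitions}, Proc. London Math. Soc. (2) \textbf{19} (1920), 75--113.

\bibitem{MT} B. Mazur and J. Tate, \emph{The $p$-adic sigma function}, Duke Math. J. \textbf{62} (1991), 663--688.

\bibitem{Mumford} D. Mumford, \emph{Varieties defined by quadratic equations}, Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem{Ogg} A. P. Ogg, \emph{Automorphismes de courbes modulaires}, S\'em. Delange--Pisot--Poitou \textbf{16} (1974/75), exp.~7.

\bibitem{Rose} S. C. F. Rose, \emph{Quasi-modularity of generalized sum-of-divisors functions}, Res. Number Theory \textbf{1} (2015); arXiv:1506.04963.

\bibitem{Serre} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. \textbf{350} (1973), 191--268.

\bibitem{Silverman} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

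\end{thebibliography}

\end{document}
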